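\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On Tverberg Partitions of Ten Points in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any ten points in the plane can be split in at least 36 ways into
four parts whose convex hulls have a common point. The bound is sharp. It is
the case $d=2$, $r=4$ of Sierksma's conjecture, the first planar case left open
by the work of Hell. The proof encodes the partitions by the nodes of a chord
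diagram drawn on the polygon of center points. Vertices of this polygon that
belong to the given set are resolved into ordinary nodes, with one exception
that is treated directly.
\end{abstract}

\maketitle

\section*{Introduction}

Any $(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ parts whose convex
hulls have a common point. This was proved by B.~J.~Birch \cite{Birch} for
$d=2$ and by H.~Tverberg \cite{Tv} in general. Such an unordered splitting is
called a {\em Tverberg partition}.

In 1979 G.~Sierksma \cite{Si} conjectured that there are always at least
$((r-1)!)^d$ Tverberg partitions; see also the survey \cite{BS}. This number is
attained if we place $r-1$ points near each vertex of a simplex and one point
at its center. Many other sets attaining it were found in \cite{BLN},
\cite{Wh}.

General lower bounds were obtained by A.~Vu\v ci\'c and R.~\v Zivaljevi\'c
\cite{VZ} for prime $r$, and by S.~Hell \cite{H1}, \cite{H2}, \cite{H3} for
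prime powers and for arbitrary $r$. The conjecture is elementary if $d=1$ or
$r=2$, and Hell \cite{H3} proved it for $d=2$, $r=3$. As far as I know, no
further planar case has been established. In the next case, $r=4$, the
conjectured number is 36, whereas the general bounds just cited do not exceed
6. We settle this case.

\begin{theorem}\label{main}
Any ten points in $\R^2$ have at least $36$ Tverberg partitions into four
parts.
\end{theorem}

No general position is assumed, and the proof uses no computer.

As in \cite{Birch}, we work with the center points of the set. As in \cite{H2},
we fix the common point of a partition and count the ways to split the
remaining points into triangles around it. A single common point may carry only
two partitions, so we have to add up the contributions of all center points.

The center points form a convex polygon. Up to a correction at some vertices,
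this polygon and the segments crossing it form a {\em chord diagram}, see
\S~\ref{diagrams}. The corners, the ends of chords and the intersections of
chords have weights 1 or 2, and each unit of weight accounts for two Tverberg
partitions. The main step is the following estimate.

\begin{theorem}\label{weight}
A chord diagram with $m$ sides has weight at least $m+14$. In particular, every
chord diagram has weight at least $18$.
\end{theorem}

{\sc Note.} The planar conjecture for $r\ge 5$ is not proved here. Our local
counts, and the estimate in \S~\ref{estimate}, are specific to four parts.

\section{Elementary counts}

\subsection{Generic sets and their centers.}

Let $X\subset\R^2$ consist of ten points, and let $T(X)$ be the number of its
Tverberg partitions into four parts. We call $X$ {\em generic} if no three of
its points are collinear and no three lines spanned by $X$ meet at a point
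outside $X$.

Generic sets are dense. For a fixed partition of the ten indices, the
configurations for which it is a Tverberg partition form a closed set. Hence
$T(X)\ge T(X')$ for all $X'$ close enough to $X$. So it suffices to prove
Theorem~\ref{main} for generic $X$, which we assume from now on.

A {\em segment} will always mean a segment with both ends in $X$. A {\em
crossing} is a point outside $X$ that lies on two segments. These two segments
have four different ends.

\begin{definition}
The {\em center} of $X$ is the set
$$C=\bigcap_{Y\subset X,\ |Y|=7}\conv Y .$$
\end{definition}

Any three 7-element subsets of $X$ have a common point. Thus $C$ is nonempty by
Helly's theorem, cf.~\cite{Rado}.

For $v\in X$, let $b(v)$ be the number of partitions of $X\sm\{v\}$ into three
triangles containing $v$. For a crossing $x$, let $b(x)$ be the number of
partitions of the six points not on the two segments into two triangles
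containing $x$. Adding $\{v\}$, or the two segments, gives a Tverberg partition
whose only common point is $v$, or $x$. Therefore
\begin{equation}\label{sum}
T(X)\ge \sum b(x),
\end{equation}
where the sum runs over all crossings in $C$ and all points of $X\cap C$.

For a point $x\notin X$, list the arguments of the ten vectors from $x$ to the
points of $X$ as a nondecreasing sequence $\theta_i=\theta_i(x)$, $i\in\Z$,
with $\theta_{i+10}=\theta_i+2\pi$. We say that the point seen in the direction
$\theta_i$ has {\em position} $i$.

\begin{lemma}\label{depth}
A point $x\notin X$ lies in $C$ if and only if $\theta_{i+4}-\theta_i\le\pi$
for all $i$. It is an interior point of $C$ if and only if all these
inequalities are strict.
\end{lemma}

\begin{proof}
We have $x\notin C$ exactly when seven of the directions fit into an angle less
than $\pi$, that is, when $\theta_{i+10}-\theta_{i+4}<\pi$ for some $i$. This
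is the first assertion. Strict inequalities persist near $x$. In the case of
an equality, seven points of $X$ lie in a closed half-plane having $x$ on its
boundary, so $x$ is not interior.
\end{proof}

\subsection{Partitions at a crossing.}

Let $x\in C$ be a crossing. List the arguments of the six points not on its two
segments as an increasing sequence $\psi_i$ with $\psi_{i+6}=\psi_i+2\pi$. Let
$e_i$ be the sign of $\psi_{i+3}-\psi_i-\pi$. It is nonzero by genericity, and
$e_{i+3}=-e_i$.

\begin{proposition}\label{six}
If $e_0=-e_1=e_2$, then $b(x)=4$. Otherwise $b(x)=2$.
\end{proposition}

\begin{proof}
Suppose that $\psi_{i+2}-\psi_i>\pi$. Then five of the six points lie on one
side of a line through $x$ that avoids $X$. This side also contains one end of
each of the two segments, contrary to $x\in C$. So $\psi_{i+2}-\psi_i<\pi$ for
all $i$.

Consequently both triangles $\{0,2,4\}$ and $\{1,3,5\}$ contain $x$, and no
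three consecutive points surround $x$. The remaining partitions are
$$\{i,i+1,i+3\},\ \{i+2,i+4,i+5\},\qquad i\in\Z_6 .$$
Both these triangles contain $x$ exactly when $e_i=e_{i+2}=+$. The number of
such $i$ equals the number of pairs of equal signs among $e_0,e_2,e_4$. It is
three if $e_0=e_2=e_4$, and one otherwise. Finally, $e_4=-e_1$.
\end{proof}

\subsection{Partitions at a point of $X$.}\label{points}

Let $v\in X\cap C$. Denote the other nine points by $u_i$, $i\in\Z_9$, in
counterclockwise order around $v$. Let $\varphi_i$, $i\in\Z$, be the increasing
sequence of their arguments, with $\varphi_{i+9}=\varphi_i+2\pi$. As in
Lemma~\ref{depth}, we have $\varphi_{i+3}-\varphi_i<\pi$ for all $i$.

\begin{definition}
The {\em type} of $v$ is the set
$$S=\{i\in\Z_9:\ \varphi_{i+4}-\varphi_i>\pi\}.$$
\end{definition}

Note that $\varphi_{i+5}-\varphi_i<\pi$ if and only if $i+5\in S$.

\begin{lemma}\label{types}
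After a cyclic shift of the numbering, either $S=\varnothing$, or
$S=\{0,3,6\}$, or $0\in S\subset\{0,1,2,3\}$.
\end{lemma}

\begin{proof}
Since $\varphi_{i+8}-\varphi_i<2\pi$, no two elements of $S$ differ by 4 or 5.
Let $S\ne\varnothing$. If some gap between cyclically consecutive elements of
$S$ is at least 6, we are in the third case. Otherwise all gaps are at most 3.
For $i\in S$ the elements $i+4,i+5$ are missing, so $i+3,i+6\in S$. Every
other residue differs from one of $i,i+3,i+6$ by 4 or 5.
\end{proof}

We always number the points as in this lemma.

\begin{proposition}\label{nine}
If $S=\varnothing$, then $b(v)\ge18$. If $S=\{0,3,6\}$, then $b(v)\ge36$. For
the other types, $b(v)$ is given in Table~\ref{tabb}.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|r}
$S$ & $(t_1,t_2,t_3)$ & $b(v)$\\ \hline
$\{0\}$       & $(5,6,7)$ & $4\cdot4+2\cdot2=20$\\
$\{0,1\}$     & $(4,6,7)$ & $2\cdot4+1\cdot2+1\cdot2=12$\\
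$\{0,2\}$     & $(5,5,7)$ & $2\cdot4+2\cdot4=16$\\
$\{0,1,2\}$   & $(4,5,7)$ & $1\cdot4+1\cdot4=\phantom{0}8$\\
$\{0,3\}$     & $(5,6,6)$ & $4\cdot6=24$\\
$\{0,1,3\}$   & $(4,6,6)$ & $2\cdot6=12$\\
$\{0,2,3\}$   & $(5,5,6)$ & $2\cdot6=12$\\
$\{0,1,2,3\}$ & $(4,5,6)$ & $1\cdot6=\phantom{0}6$
\end{tabular}
\medskip
\caption{Partitions at a point of $X\cap C$}\label{tabb}
\end{table}

\begin{proof}
If $S=\varnothing$, a triangle contains $v$ whenever its three cyclic gaps are
at most 4. The cyclic shifts of the partitions
$$\{0,1,5\},\{2,4,7\},\{3,6,8\}\quad\text{and}\quad
\{0,3,6\},\{1,4,8\},\{2,5,7\}$$
are 18 different partitions into such triangles.

If $S=\{0,3,6\}$, then $\varphi_6-\varphi_1$, $\varphi_9-\varphi_4$ and
$\varphi_{12}-\varphi_7$ are less than $\pi$. So every triangle with one index
in each of the sets $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$ contains $v$. This
gives $3!\cdot3!$ partitions.

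Now let $0\in S\subset\{0,1,2,3\}$. Since $\varphi_9-\varphi_4<\pi$, each of
the three triangles must have exactly one of the vertices $u_1,u_2,u_3$. For
$1\le j\le3$ and $4\le p<q\le9$, the triangle $u_ju_pu_q$ contains $v$ exactly
when $\varphi_p<\varphi_j+\pi<\varphi_q$. This means that $p\le t_j<q$, where
$t_j=j+3$ for $j\in S$ and $t_j=j+4$ for $j\notin S$.

As $4\le t_j\le7$, the three indices $q$ are $y,8,9$ for some $y\in\{7,6,5\}$.
The three indices $p$ then form the set $\{4,5,6,7\}\sm\{y\}$. For each $y$ we
multiply the number of admissible assignments of the $p$'s by the number of
admissible assignments of the $q$'s. The nonzero products are listed in the
table, in the order $y=7,6,5$.
\end{proof}

\begin{proposition}\label{cone}
If $S=\varnothing$, then $v$ is an interior point of $C$. If $0\in
S\subset\{0,1,2,3\}$ and $h=\max S$, then near $v$ the set $C$ coincides with
the angle $[\varphi_{h+4},\varphi_9]$, which is less than $\pi$.
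\end{proposition}

\begin{proof}
Only those hulls $\conv Y$ that have $v$ on their boundary matter near $v$. Such
a set $Y$ lies in a closed half-plane bounded by a line through $v$. This
half-plane contains at most six of the points $u_i$. Hence the relevant sets
are exactly $Y=\{v,u_{i+4},\dots,u_{i+9}\}$ with $i\in S$. Near $v$, the hull
of this set is the angle $[\varphi_{i+4},\varphi_{i+9}]$, which is less than
$\pi$. Intersecting these angles gives both assertions.
\end{proof}

\begin{corollary}\label{easy}
If some $v\in X\cap C$ has type $\varnothing$ or $\{0,3,6\}$, then $T(X)\ge36$.
\end{corollary}

\begin{proof}
The second type is covered by Proposition~\ref{nine}. For the first type, $v$
is interior to $C$. The boundary of $C$ is contained in a union of segments.
So each of the nine segments $vu_i$ either has its end $u_i$ in $C$, or leaves
$C$ at a crossing. We obtain nine different points, each with $b\ge2$. By
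(\ref{sum}), $T(X)\ge18+9\cdot2$.
\end{proof}

From now on we assume that these two types do not occur.

Then $C$ has interior points. If $C$ contains a point of $X$, this follows from
Proposition~\ref{cone}. Otherwise take any $x\in C$. At most two segments pass
through $x$. A segment can bound a hull $\conv Y$ from one side only, because
this side must contain five of the other eight points. Hence near $x$ the set
$C$ is cut out by at most two half-planes with different boundary lines.

Thus $C$ is a convex polygon, each of its sides lies on a segment, and every
point of $X\cap C$ is one of its vertices.

\section{Chord diagrams and their weights}\label{diagrams}

\begin{definition}
A {\em chord diagram} is a closed oriented disc with the following data.

a) Its boundary is divided by {\em corners} into finitely many {\em sides},
each having a {\em label} in $\Z_{10}$.

b) The disc contains finitely many {\em chords}. These are properly embedded
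arcs whose ends are distinct and are not corners. They meet transversally and
have no triple points. Each chord has a {\em color} in $\Z_5$, and chords of
the same color are disjoint.

c) Off the chords of color $j \bmod 5$ there is a locally constant {\em sign}
$s_j$, $j\in\Z_{10}$. It changes across every such chord, and $s_{j+5}=-s_j$.

When the boundary is traversed counterclockwise, two conditions must hold.
\begin{itemize}
\item[(D1)] At every corner the label increases by 1, 2 or 3. These {\em
steps} add up to 10.
\item[(D2)] Along the side with label $i$ we have $s_{i-1}=s_i=+$, and the
signs $s_{i+1},s_{i+2},s_{i+3}$ can change only from $-$ to $+$.
\end{itemize}
\end{definition}

We write ``side $i$'' for the side with label $i$, and $i\to i'$ for the corner
between consecutive sides $i$ and $i'$.

\begin{definition}
The {\em nodes} of a diagram are its corners, the ends of its chords, and the
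intersection points of its chords. The following nodes are {\em heavy}.
\begin{itemize}
\item[(H1)] An intersection point at which $s_p=-s_q=s_t$, where $p<q<t<p+5$
represent the three colors not passing through this point.
\item[(H2)] An end of a chord on side $i$ at which $(s_p,s_q)=(-,+)$, where
$p<q$ are the two numbers among $i+1,i+2,i+3$ that do not represent its color.
\item[(H3)] A corner $i\to i+1$ at which $(s_{i+2},s_{i+3})=(-,+)$, and a
corner $i\to i+3$ at which $s_{i+1}=-$.
\end{itemize}
Heavy nodes have weight 2, and all other nodes have weight 1. The {\em weight}
of the diagram is the sum of the weights of its nodes.
\end{definition}

Condition (H1) does not depend on the choice of representatives, since
$s_{p+5}=-s_p$. Both definitions are invariant under a simultaneous shift of
all labels, colors and indices. We use such shifts freely.

\begin{example}
In Fig.~\ref{square} the sides have labels $0,3,6,9$, the chords have colors 0
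and 3, and $s_1=s_4=s_7=-$ everywhere. All nine nodes are heavy. So the weight
is 18, and the bound in Theorem~\ref{weight} is attained.
\end{example}

\begin{figure}[ht]
\begin{center}
\unitlength 1mm
\begin{picture}(70,42)
\put(20,6){\line(1,0){30}} \put(20,21){\line(1,0){30}}
\put(20,36){\line(1,0){30}} \put(20,6){\line(0,1){30}}
\put(35,6){\line(0,1){30}} \put(50,6){\line(0,1){30}}
\multiput(20,6)(15,0){3}{\circle*{1.6}}
\multiput(20,21)(15,0){3}{\circle*{1.6}}
\multiput(20,36)(15,0){3}{\circle*{1.6}}
\put(35,2){\makebox(0,0){\small side 0}}
\put(58,21){\makebox(0,0){\small side 3}}
\put(35,40){\makebox(0,0){\small side 6}}
\put(12,21){\makebox(0,0){\small side 9}}
\put(37,13){\makebox(0,0){\small 3}}
\put(27,23.5){\makebox(0,0){\small 0}}
\end{picture}
\end{center}
\caption{A chord diagram of weight 18}\label{square}
\end{figure}

\section{Tverberg partitions in terms of the resolved center}

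\subsection{Chords and labels.}

Remove from $C$ a sufficiently small open disc around each point of $X\cap C$.
In particular, the closure of this disc should meet only the segments ending at
its center. We obtain a closed topological disc $D$. Its boundary consists of
straight {\em sides} and of {\em small arcs}. By a corner of $D$ we mean a
vertex of $C$ not in $X$.

Since $D$ is simply connected and avoids $X$, the functions $\theta_i$ can be
chosen continuous on $D$. Put
$$s_j=\operatorname{sign}(\theta_{j+5}-\theta_j-\pi).$$
Then $s_{j+5}=-s_j$.

When $x\in D$ moves along a segment, no third point of $X$ is ever seen in the
direction of either end. So the positions of the two ends stay constant. By
Lemma~\ref{depth} there are two cases.

If the segment contains a side of $D$, the positions are $i,i+4$ for a unique
$i\in\Z_{10}$. We give this side the label $i$. The three points in positions
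$i+1,i+2,i+3$ lie beyond it. Hence the counterclockwise motion along this side
has direction $\theta_i+\pi=\theta_{i+4}$.

If the segment meets the interior of $C$, the positions are $j,j+5$. We call
its intersection with $D$ a chord of color $j\bmod 5$. These chords make up the
zero set of $s_j$; by genericity, no segment touches $D$ only at a corner. Two
chords of the same color cannot meet, because at a common point the positions
determine the segment. Near a chord of color $j$ we have $s_j=+$ on the side
of its line containing the points in positions $j+1,\dots,j+4$, and $s_j=-$ on
the other side.

Lift the labels to integers so that, at each vertex of $C$, the direction of
motion $\theta_i+\pi$ increases by the exterior angle. After a full turn the
label has then increased by 10.

\begin{proposition}\label{ordinary}
Every corner of $D$ has step $1$, $2$ or $3$, and {\rm (D2)} holds on every
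side. Let $x$ be a corner, an end of a chord on a side, or an intersection of
two chords. Then $x$ is a crossing, and $b(x)$ is twice the weight assigned to
$x$ by {\rm (H1)--(H3)}.
\end{proposition}

\begin{proof}
At a corner $i\to i'$ we have
$0<\theta_{i'}-\theta_i<\pi=\theta_{i+4}-\theta_i$. Thus $i<i'<i+4$.

On side $i$, both $\theta_{i+4}-\theta_{i-1}$ and $\theta_{i+5}-\theta_i$
exceed $\pi$, so $s_{i-1}=s_i=+$. Along this side we move towards the point in
position $i+4$. For $j=i+1,i+2,i+3$ this position is among $j+1,\dots,j+4$.
Hence $s_j$ can change only from $-$ to $+$.

The listed points lie on two segments and not in $X$, so they are crossings. To
compute $b(x)$ we apply Proposition~\ref{six}. At an intersection of two
chords, the six remaining positions are $p,q,t,p+5,q+5,t+5$, with $p,q,t$ as
in (H1). Thus $(e_0,e_1,e_2)=(s_p,s_q,s_t)$. For a point on the boundary we may
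take $i=0$. With $p,q$ as in (H2), we get the following.
$$
\begin{array}{l|c|c}
\text{node}&\text{remaining positions}&(e_0,e_1,e_2)\\ \hline
\text{end of a chord}&p,\ q,\ 5,\ p+5,\ q+5,\ 9&(s_p,s_q,-)\\
\text{corner }0\to1&2,3,6,7,8,9&(s_2,s_3,-)\\
\text{corner }0\to2&1,3,5,7,8,9&(+,s_3,-)\\
\text{corner }0\to3&1,2,5,6,8,9&(s_1,+,-)
\end{array}
$$
The constant signs come from Lemma~\ref{depth}. In every case the three signs
alternate exactly when the node is heavy.
\end{proof}

\subsection{The small arcs.}

Let $v\in X\cap C$ have type $S$, and put $h=\max S$. Shift the indices so that
the side arriving at $v$ has label 0.

\begin{proposition}\label{arc}
The side leaving $v$ has label $h+1$. At the beginning of the small arc around
$v$, for $0\le j\le4$ we have $s_j=+$ if and only if $j\in S$. Along the arc
the signs $s_4,s_3,\dots,s_{h+1}$ change from $-$ to $+$, in this order, and no
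other chords end on it.
\end{proposition}

\begin{proof}
Use the notation of \S~\ref{points}. By Proposition~\ref{cone}, the boundary
arrives at $v$ along the segment from $u_9=u_0$ and leaves towards $u_{h+4}$.
We may assume that $\varphi_0=\theta_0$ on the arriving side.

As $x$ runs along the small arc, the direction from $x$ to $u_l$ stays close
to $\varphi_l$. The direction from $x$ to $v$ decreases from
$$\varphi_9-\pi\in(\varphi_3,\varphi_4)\qquad\text{to}\qquad
\varphi_{h+4}-\pi\in(\varphi_h,\varphi_{h+1}).$$
The two inclusions follow from $0,h\in S$ and $\varphi_{i+3}-\varphi_i<\pi$.
So along the whole arc $u_l$ has position $l$ for $0\le l\le h$, and position
$l+1$ for $4\le l\le8$. At the end of the arc $v$ has position $h+1$, which is
therefore the next label.

Initially $u_l$ has position $l$ for all $0\le l\le3$. This gives the initial
values of $s_0,\dots,s_3$. Also $s_4=-s_{-1}=-$ by (D2).

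The arc crosses exactly the segments $vu_l$ with $l=8,7,\dots,h+5$, in this
order. Since $u_l$ has position $l+1$, this segment is a chord of color
$j=l-4$, with $v$ in position $j$. The direction to $v$ decreases through the
direction opposite to $u_l$, so $s_j$ changes from $-$ to $+$.
\end{proof}

\subsection{Resolution of vertices.}

Call a point of $X\cap C$ {\em exceptional} if its type is $\{0,3\}$.

\begin{proposition}\label{resolve}
Let $v\in X\cap C$ be nonexceptional. One can attach a disc to $D$ along the
small arc around $v$, and extend the sides, chords and signs over it, so that
\begin{itemize}
\item[a)] the new boundary leads from side $0$ to side $h+1$ by steps $1$, $2$
or $3$ with sum $h+1$, and satisfies {\rm (D2)};
\item[b)] the total weight of the new nodes is $b(v)/2$.
\end{itemize}
\end{proposition}

\begin{proof}
The new boundary is described in Table~\ref{tabres}. The symbol $[i]$ denotes
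side $i$. The numbers after it are the colors of the chords that end on the new
part of this side, in order. The first and the last side continue the two old
sides. We extend the $4-h$ chords from the small arc to these ends.

For $S=\{0\}$ the chord of color 4 crosses each of the other three chords once.
For $S=\{0,2\}$ the two chords cross once. There are no other new
intersections.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c|l|c}
$S$ & new boundary & nodes & heavy nodes & weight\\ \hline
$\{0\}$       & $[0]\ 3,2,1\ [1]\ 4$   & 8 & end of 2; intersection of 2, 4 & 10\\
$\{0,1\}$     & $[0]\ [1]\ 4,3,2\ [2]$ & 5 & end of 3 & 6\\
$\{0,2\}$     & $[0]\ 3\ [3]\ 4$       & 4 & all  & 8\\
$\{0,1,2\}$   & $[0]\ [1]\ 4,3\ [3]$   & 4 & none & 4\\
$\{0,1,3\}$   & $[0]\ [1]\ 4\ [4]$     & 3 & all  & 6\\
$\{0,2,3\}$   & $[0]\ [3]\ 4\ [4]$     & 3 & all  & 6\\
$\{0,1,2,3\}$ & $[0]\ [2]\ 4\ [4]$     & 3 & none & 3
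\end{tabular}
\medskip
\caption{Resolutions of nonexceptional vertices}\label{tabres}
\end{table}

By Proposition~\ref{arc}, we start with $s_j=+$ for $j\in S$ and $s_j=-$ for
the other $j\in\{0,\dots,4\}$. At each listed end the corresponding sign
becomes $+$. Condition (D2) and the heavy nodes can now be read off in each
row. We spell this out for the two rows with intersections.

For $S=\{0\}$, the pairs of signs in (H2) at the ends $3,2,1,4$ are $(-,-)$,
$(-,+)$, $(+,+)$, $(+,+)$. At the corner, $(s_2,s_3)=(+,+)$. The triples in
(H1) at the intersections of chord 4 with chords $3,2,1$ are $(+,-,-)$,
$(+,-,+)$, $(+,+,+)$.

For $S=\{0,2\}$ we have $(s_0,s_1,s_2)=(+,-,+)$ on the whole attached disc.
This makes the corner and the intersection heavy. The two ends are heavy
because $(s_1,s_2)=(s_5,s_6)=(-,+)$.

Comparing the last columns of Tables~\ref{tabb} and~\ref{tabres} gives b).
\end{proof}

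Propositions~\ref{ordinary} and~\ref{resolve}, together with (\ref{sum}), give
the following reduction.

\begin{corollary}\label{reduction}
If there are no exceptional vertices, then resolving all points of $X\cap C$
turns $D$ into a chord diagram, and $T(X)$ is at least twice its weight.
\quad $\Box$
\end{corollary}

\section{Estimate of the weight}\label{estimate}

In this section we prove Theorem~\ref{weight}. Fix a chord diagram with $m$
sides. By (D1), $m\ge4$. Its weight is
\begin{equation}\label{total}
m+\#\{\text{ends}\}+\#\{\text{intersections}\}+\#\{\text{heavy nodes}\}.
\end{equation}

\subsection{Absent colors.}

By (D2), the sign $s_j$ can change from $-$ to $+$ only on the sides
$j-3,j-2,j-1$. Those of them that are present form one arc of the boundary, and
$s_j$ cannot change back on this arc. Hence there is at most one chord of each
color. If the chord of color $j$ exists, let $E_j$ be its end at which $s_j$
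changes from $-$ to $+$. Its other end is $E_{j+5}$, and
\begin{equation}\label{where}
E_j\ \text{ lies on one of the sides }\ j-3,\ j-2,\ j-1 .
\end{equation}

Let $a$ be the number of {\em absent} colors, that is, colors having no chord.
The number of ends is $2(5-a)$. An absent color has a unique representative
$j\in\Z_{10}$ with $s_j\equiv-$ on the whole disc.

\begin{lemma}\label{absent}
If $s_j\equiv-$, then the diagram has the corner $j-1\to j+2$, and this corner
is heavy. Thus there are at least $a$ heavy corners of step $3$, and $a\le3$.
\end{lemma}

\begin{proof}
By (D2) there are no sides $j$ and $j+1$. Now apply (D1) and (H3).
\end{proof}

\subsection{Five pairs of colors.}

\begin{proposition}\label{five}
For each $i\in\Z_5$, at least one of the following holds:
\begin{itemize}
\item[a)] the chords of colors $i+1$ and $i+3$ exist and intersect;
\item[b)] there is a heavy end on a side whose label is congruent to $i$ modulo
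$5$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $i=0$. We are still free to shift all indices by 5.

Suppose first that both chords exist but do not intersect. By (\ref{where}),
the ends $E_1,E_3,E_6,E_8$ lie on sides with labels in the intervals $[-2,0]$,
$[0,2]$, $[3,5]$, $[5,7]$ respectively. They cannot appear in this cyclic
order, since then the chords would intersect. So, after a possible shift by 5,
both $E_3$ and $E_1$ lie on side 0, and $E_3$ comes first. Between them
$(s_1,s_3)=(-,+)$. If $s_2=+$ at $E_3$, then $E_3$ is heavy. If $s_2=-$ at
$E_1$, then $E_1$ is heavy. In the remaining case $E_2$ lies between $E_3$ and
$E_1$, and is heavy.

Next let color 1 be absent. We may assume that $s_1\equiv-$. By
Lemma~\ref{absent} there is a corner $0\to3$, so $s_2=s_3=+$ at the end of side
0. The side preceding side 0 has label $-1$, $-2$ or $-3$. On it $s_{-2}=+$ or
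$s_{-3}=+$. Hence at least one of $s_2,s_3$ is negative at the beginning of
side 0. The last change of $s_2$ or $s_3$ on side 0 occurs at a heavy end.

Finally let color 3 be absent. We may assume that $s_{-2}\equiv-$, that is,
$s_3\equiv+$. There is a corner $-3\to0$, so $s_1=s_2=-$ at the beginning of
side 0. The next side has label 1, 2 or 3, so at least one of $s_1,s_2$ is
positive at the end of side 0. The first change of $s_1$ or $s_2$ on side 0
occurs at a heavy end.
\end{proof}

Different $i$ give different intersections or different ends. Therefore
\begin{equation}\label{fiveineq}
\#\{\text{intersections}\}+\#\{\text{heavy ends}\}\ge5 .
\end{equation}

\subsection{Pairs of absent colors.}

\begin{proposition}\label{pairs}
If two absent colors differ by $\pm1$, there is a heavy corner of step $1$. If
two absent colors differ by $\pm2$, there is a heavy intersection.
\end{proposition}

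\begin{proof}
In the first case we may assume that the colors are 2 and 3, and that
$s_2\equiv-$. If also $s_3\equiv-$, the labels $2,3,4$ would all be missing,
contrary to (D1). So $s_3\equiv+$ and $s_{-2}\equiv-$. Lemma~\ref{absent} gives
the corners $-3\to0$ and $1\to4$. Hence there is a corner $0\to1$. It is heavy
because $(s_2,s_3)=(-,+)$.

In the second case we may assume that the colors are $-1$ and 1, and that
$s_1\equiv-$. There is a corner $0\to3$. Since $s_{-1}=+$ on side 0, we have
$s_{-1}\equiv+$ and $s_4\equiv-$. So there is also a corner $3\to6$.

The sign $s_0$ is positive on side 0 and negative on side 6. Thus the chord of
color 0 exists. By (\ref{where}), its end $E_5$ lies on side 3, where
$s_2=s_3=+$. Its other end lies on side 7, 8 or 9, where at least one of
$s_2,s_3$ is negative. Follow this chord from $E_5$ until it first meets a
chord of color 2 or 3. At that point the three other colors are represented by
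$-1,1,3$ or by $-1,1,2$. In both cases their signs are $(+,-,+)$, so the
intersection is heavy.
\end{proof}

Any three elements of $\Z_5$ contain a pair differing by $\pm1$ and a pair
differing by $\pm2$. Since $a\le3$, it follows that
\begin{equation}\label{extra}
\#\{\text{heavy corners of step }1\}+\#\{\text{heavy intersections}\}\ge a-1 .
\end{equation}

Lemma~\ref{absent} and the inequalities (\ref{fiveineq}) and (\ref{extra})
concern disjoint summands of (\ref{total}). Hence the weight is at least
$$m+2(5-a)+a+5+(a-1)=m+14\ge18 .$$
Theorem~\ref{weight} follows. \quad $\Box$

\section{Exceptional vertices and the proof of Theorem~\ref{main}}

By Corollaries~\ref{easy} and~\ref{reduction} and Theorem~\ref{weight}, it
remains to consider the sets $X$ whose center has an exceptional vertex. Each
such vertex carries 24 partitions, so we may assume that there is exactly one,
say $v$.

Resolve all the other points of $X\cap C$ by Proposition~\ref{resolve}. We count
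the nodes of the resulting disc as before, except that the chord end on the
small arc around $v$ is not counted. Let $W$ be their total weight. Then
$$T(X)\ge24+2W,$$
and we must show that $W\ge6$.

By Proposition~\ref{arc}, we may assume that the small arc leads from side 0 to
side 4. Only one chord ends on it, and this chord has color 4. Along the arc
$s_0=s_3=+$, that is, $s_5=s_8=-$. The rest of the boundary leads from side 4
to side 10 by steps 1, 2 or 3, and satisfies (D2). So it contains at least two
corners. It also contains the other end of that chord. These nodes contribute
3 to $W$, before any of them is counted as heavy.

If there is a chord of color 0, its ends contribute 2 more. Otherwise
$s_5\equiv-$, so there are no sides 5 and 6. Then there is a heavy corner
$4\to7$, which contributes 1 more. In the same way, either a chord of color 3
contributes 2 more, or $s_8\equiv-$ and a heavy corner $7\to10$ contributes 1
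more.

Thus $W\ge6$ unless both colors 0 and 3 are absent. In that case we have found
weight 5, and the only sides are $4,7,10$. By (D2), no chord of color 4 ends on
side 4 or side 10. So the end of color 4 counted above lies on side 7. There
$(s_8,s_{10})=(-,+)$, and this end is heavy. Again $W\ge6$.

Hence $T(X)\ge36$ in all cases, which is the assertion of
Theorem~\ref{main}. \quad $\Box$

\end{document}
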